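\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\Cat}{\mathsf{Cat}}
\newcommand{\Krew}{\mathsf{Krew}}
\newcommand{\Nar}{\mathsf{Nar}}
\newcommand{\Ass}{\mathsf{Ass}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\symm}{\mathfrak{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\w}{\mathsf{w}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\eps}{\varepsilon}

\title{Rational Associahedra for Weyl Groups}
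\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Armstrong, Rhoades, and Williams (2013) constructed rational associahedra for the symmetric group. Fomin and Reading (2005) constructed generalized cluster complexes for every Weyl group $W$, at the parameters $p=mh+1$, where $h$ is the Coxeter number. We construct a rational associahedron $\Ass(W,p)$ for every irreducible Weyl group and every $p>h$ coprime to $h$, apart from thirteen pairs $(W,p)$ in types $E_7$ and $E_8$. It is a flag, vertex-decomposable simplicial complex. Its facets are counted by the rational Catalan number, its $h$-vector consists of the rational Narayana numbers, and it is the Fomin--Reading complex when $p=mh+1$. The construction is type-uniform for $p\ge h+h^2/4$. It rests on writing powers of a Coxeter braid in terms of squares of dual braid generators.
\end{abstract}

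\section{Introduction}

Fix an irreducible Weyl group $W$ of rank $n$, with root lattice $Q$, exponents $e_1,\dots,e_n$, and Coxeter number $h$. For $p>0$ coprime to $h$, Haiman \cite{Hai} counted the $W$-orbits on $Q/pQ$ by the \emph{rational Catalan number}
\[ \Cat(W,p)=\prod_{i=1}^n\frac{p+e_i}{e_i+1}. \]
When $p=mh+1$, this number also counts two noncrossing families: the $m$-divisible noncrossing partitions \cite{Arm}, and the facets of the generalized cluster complex of Fomin and Reading \cite{FR}. The latter is a shellable simplicial complex \cite{AT} whose $h$-vector lists the Fuss--Narayana numbers. For $m=1$ it is dual to the $W$-associahedron.

For the symmetric group, Armstrong, Rhoades, and Williams \cite{ARW} extended both families to every $p>h$ coprime to $h$. Their noncrossing partitions were studied further by Bodnar and Rhoades \cite{BR}, and Bodnar \cite{Bod} defined them for all coprime pairs. The problem of carrying this theory to other Weyl groups goes back to a 2012 workshop \cite{AIM}, and it is the closing question of \cite{Bod}.

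Galashin, Lam, Trinh, and Williams \cite{GLTW} made the first uniform advance. They defined a noncrossing \emph{set} of size $\Cat(W,p)$ in every type, and Trinh and Williams \cite{TW} refined its enumeration. These papers do not supply a simplicial complex. Stump, Thomas, and Williams \cite[Chapter 8]{STW} proposed certain subword complexes as rational associahedra, one type at a time. To our knowledge, no construction covering the exceptional groups has been given.

This paper gives such a construction. For every $W$ and every $p>h$ coprime to $h$, with thirteen possible exceptions, we produce a flag, vertex-decomposable complex $\Ass(W,p)$ with $\Cat(W,p)$ facets (Theorem \ref{main}). Its $h$-vector is the rational Narayana vector, its faces of each parabolic type are counted by a product formula, and it is homotopy equivalent to a wedge of $\Cat(W,p-h)$ spheres.

The faces are the noncrossing subwords of a word in the reflections, as in the descriptions of cluster complexes by Brady and Watt \cite{BW} and Tzanaki \cite{Tza}. The difficulty is to find the word. We attach a braid to each word, and show that the face numbers are correct whenever this braid is conjugate to the $p$th power of a Coxeter braid. Reading subword counts off Hecke algebra traces is an idea of \cite{GLTW}, and Defant and Williams \cite{DW} apply it to reflection subwords and factorizations of the full twist. Our main new ingredient is a word with the required braid. It records the relative position of two rotating chambers, one in the Coxeter plane and one in a Galois conjugate of that plane.

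The result falls short of a complete solution in two ways. The uniform word is guaranteed only for $p\ge h+h^2/4$, so small $p$ in the classical types needs a second construction. Two values of $p$ in type $E_7$ and eleven in type $E_8$ are reached by neither.

\textbf{Section 2} collects background on Kreweras numbers, noncrossing partitions, and braids. \textbf{Section 3} attaches a complex and a braid to a word, and proves the structural properties of the complex. In \textbf{Section 4} we count its faces. \textbf{Section 5} contains the uniform construction of words, and \textbf{Section 6} treats small $p$ in the classical types. In \textbf{Section 7} we assemble the main theorem, and \textbf{Section 8} lists what remains open.

\section{Background}

Throughout, $n\ge2$, so $h\ge3$. We write $V$ for the real reflection representation, $S$ for the simple reflections, $C_0$ for the fundamental chamber, and $N=nh/2$ for the number of reflections. For $w\in W$ put $d(w)=\dim V^w$.

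\subsection{Rational Kreweras Numbers}

A \emph{flat} is an intersection of reflecting hyperplanes, and its \emph{type} is its $W$-orbit. Sums over $X$ run over one flat of each type. Let $W_X$ and $N_X$ be the pointwise and setwise stabilizers of $X$, and let $\chi_X$ be the characteristic polynomial of the reflection arrangement restricted to $X$. Define
\[ \Krew_X(t)=\frac{\chi_X(t)}{[N_X:W_X]},\qquad \Nar_k(t)=\sum_{\dim X=k}\Krew_X(t). \]
The polynomial $\chi_X$ is a product of linear factors, and $\Krew_V(t)=\prod_i(t-e_i)/(e_i+1)$. The characteristic polynomials of all flats contained in $V^w$ add up to $t^{d(w)}$. Equivalently,
\begin{equation}\label{burnside}
\sum_X\Krew_X(t)\,\bigl(\Ind_{W_X}^W\mathbf 1\bigr)(w)=t^{d(w)}.
\end{equation}
For $p>0$ coprime to $h$, the \emph{rational Kreweras number} $\Krew_X(p)$ counts the orbits on $Q/pQ$ with stabilizer conjugate to $W_X$ \cite{Som}. The numbers $\Nar_k(p)$ are the \emph{rational Narayana numbers}. For the symmetric group these are the numbers of \cite{ARW,Bod}, with $k+1$ the number of blocks.

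\subsection{Noncrossing Partitions}

Let $\ell(w)=n-d(w)$ be the reflection length. The absolute order is defined by $x\le y$ if $\ell(x)+\ell(x^{-1}y)=\ell(y)$. A reflection lies below $x$ exactly when its root is orthogonal to $V^x$. The roots of a reduced product of reflections are linearly independent, and every subproduct is reduced and lies below the whole product. The \emph{type} of $x$ is the type of $V^x$.

Split $S=S_+\sqcup S_-$ into two sets of commuting reflections with products $c_+$ and $c_-$, and put $c=c_+c_-$. The \emph{noncrossing partitions} are the elements $x\le c$.

Let $u_j=c_+c_-c_+\cdots$ have $j$ factors, and put $C_j=u_jC_0$. The \emph{layer} $\Lambda_j$ is the set of roots that are positive on $C_j$ and negative on $C_{j+1}$. By Steinberg \cite{Ste}, each layer consists of mutually orthogonal roots, the layers $\Lambda_0,\dots,\Lambda_{2h-1}$ partition the root system, and
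\[ C_{j+2}=cC_j,\qquad C_{j+h}=-C_j. \]
The product of the reflections of $\Lambda_j$ is $c^jc_+$. Let $\w_0=(t_1,\dots,t_N)$ list the reflections of $\Lambda_0,\dots,\Lambda_{h-1}$, layer by layer. We use three known results.

\begin{itemize}
\item[(N1)] Every $x\le c$ has exactly one reduced expression $t_{i_1}\cdots t_{i_k}$ with $i_1<\dots<i_k$ \cite{ABW}.
\item[(N2)] The number of reduced factorizations $c=x_1\cdots x_mx$ with $x$ of type $X$ is $\Krew_X(mh+1)$. Factors equal to $1$ are allowed. See \cite{AR,KrM}, and \cite{DJV} for this form of the statement.
\item[(N3)] Let $x\le c$. The sets $\{i_1<\dots<i_k\}$ for which $t_{i_k}\cdots t_{i_1}$ is reduced and lies below $x$ form a pure, vertex-decomposable complex of dimension $\ell(x)-1$. This is the complex $X(x)$ of \cite{BW}. It is the positive cluster complex of the parabolic subgroup with Coxeter element $x$, hence a subword complex \cite{CLS,STW}, and these are vertex-decomposable \cite{KM}.
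\end{itemize}

Recall that a pure complex is \emph{vertex-decomposable} if it is a simplex, or has a vertex whose deletion and link are pure and vertex-decomposable. Such a complex is shellable. If its dimension is $n-1$, it is homotopy equivalent to a wedge of $h_n$ spheres of dimension $n-1$, where $(h_0,\dots,h_n)$ is its $h$-vector.

\subsection{Braids}

Let $B$ be the braid group of $W$, with generators $\bs$ for $s\in S$. We write $\bw$ for the positive lift of a Coxeter-reduced word of $w$, and $\Delta_J$ for the lift of the longest element of $W_J$. Put $\Delta=\Delta_S$. A standard property of these lifts is that, for $s,s'\in S$,
\begin{equation}\label{lift}
sw=ws'\quad\Longrightarrow\quad \bs\bw=\bw\bs'.
\end{equation}

A \emph{Coxeter braid} is a product of all the generators, each used once. Our default is $\delta=\bc_+\bc_-$. An alternating product of $h$ factors $\bc_\pm$ equals $\Delta$, and $\delta^h=\Delta^2$ is central.

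Let $\delta'=\bs_1\cdots\bs_n$ be any Coxeter braid, with image $c'$ in $W$. By Bessis \cite{Bes}, the Hurwitz orbit of $(\bs_1,\dots,\bs_n)$ maps bijectively onto the set of reduced factorizations of $c'$ into reflections. Moreover, all entries lying over a given reflection $t$ are equal. This common lift $\bt$ is the \emph{dual atom} over $t$, and it is conjugate to a generator. For $x\le c'$, the product $\hat x$ of the dual atoms along a reduced expression of $x$ depends only on $x$, and $\delta'=\hat x\hat y$ whenever $c'=xy$ is reduced.

We record some consequences.
\begin{itemize}
\item A dual atom of a subword of $\delta'$, taken in the corresponding standard parabolic subgroup, is a dual atom of $\delta'$.
\item Call $\bs$ \emph{initial} if $\delta'$ can be written starting with $\bs$. Conjugation by $\bs$ then carries the dual atoms of $\delta'$ to those of the Coxeter braid $\bs^{-1}\delta'\bs$. Any two Coxeter braids are related by a sequence of such conjugations.
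\item Call a word $r_1r_2\cdots$ in $S$ \emph{adapted} to $\delta'$ if $\br_1$ is initial in $\delta'$, $\br_2$ is initial in $\br_1^{-1}\delta'\br_1$, and so on. Each element $(\br_1\cdots\br_{i-1})\br_i(\br_1\cdots\br_{i-1})^{-1}$ is then a dual atom of $\delta'$.
\end{itemize}
The longest element always has an adapted reduced word \cite{Spe}. All of this holds for reducible groups as well.

\begin{lemma}\label{conjugate}
If $x,y\le c$ have the same type, then $\hat x$ and $\hat y$ are conjugate in $B$.
\end{lemma}

\begin{proof}
We first show that $\hat x$ is conjugate to a Coxeter braid of a standard parabolic subgroup. We argue by induction on the rank, allowing reducible groups and any Coxeter braid. If $x\ne c$, choose a reflection $t$ with $x\le tc$. It is an inversion of an adapted reduced word of the longest element. After conjugating by a prefix of that word, we may assume that $t=s$ is simple and initial. Then $x$ lies below the Coxeter element $sc$ of $W_{S\setminus\{s\}}$, and induction applies.

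So $\hat x$ and $\hat y$ are conjugate to Coxeter braids of subgroups $W_J$ and $W_K$ that are conjugate in $W$. Some element of $W$ conjugates $J$ to $K$, and this lifts to $B$ by \eqref{lift}. Finally, all Coxeter braids of $W_K$ are conjugate.
\end{proof}

\section{Construction and Properties of $K(\w)$}

\subsection{The Complex of a Word}

\begin{defn}
Let $\w=(t_1,\dots,t_M)$ be a sequence of reflections. For a set of positions $F=\{i_1<\dots<i_k\}$ put $t_F=t_{i_k}\cdots t_{i_1}$. For $x\le c$, define
\[ K(\w,x)=\{F \mid \ell(t_F)=|F| \text{ and } t_F\le x\},\qquad K(\w)=K(\w,c). \]
The \emph{type} of a face $F$ of $K(\w)$ is the type of $t_F^{-1}c$. It is a flat of dimension $|F|$.
\end{defn}

By the subproduct property, $K(\w,x)$ is a simplicial complex.

\begin{example}\label{ex}
Let $\symm_5$ act on $\Z/5$, with $c_+(i)=-i$ and $c(i)=i+1$. Take
\[ \w=\bigl((2\,4),(3\,4),(1\,3),(2\,3),(0\,2),(1\,2),(1\,4),(0\,1)\bigr). \]
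The pairs of positions that are not edges of $K(\w)$ are $13$, $14$, $17$, $27$, $35$, $36$, $57$, and $58$. The facets are
\[ 1256,\quad 1268,\quad 2348,\quad 2456,\quad 2468,\quad 3478,\quad 4678. \]
The $f$-vector is $(1,8,20,20,7)$ and the $h$-vector is $(1,4,2,0,0)$. The number of facets is $\Cat(\symm_5,3)=7$.
\end{example}

The next argument is that of Brady and Watt \cite{BW}.

\begin{lemma}\label{flag}
The complex $K(\w)$ is flag.
\end{lemma}

\begin{proof}
For a reflection $t$, let $v_t$ span the line $V^{tc}$. Then $(c-1)v_t$ is a nonzero multiple of the root of $t$.

Suppose that every pair in $F=\{i_1<\dots<i_k\}$ is an edge. By induction $F'=F\setminus\{i_1\}$ is a face. Put $x=t_{F'}^{-1}c$. For $i\in F'$ we have $x\le t_ic$, so $v_{t_i}\in V^x$. These $k-1$ vectors are independent, so they span $V^x$. Since $\{i_1,i\}$ is an edge, $t_{i_1}\le t_ic$, and so the root of $t_{i_1}$ is orthogonal to $v_{t_i}$. It is therefore orthogonal to $V^x$. Thus $t_{i_1}\le x$, and $F$ is a face.
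\end{proof}

\begin{proposition}\label{vd}
For every word $\w$ and every $x\le c$, the complex $K(\w_0\w,x)$ is pure of dimension $\ell(x)-1$ and vertex-decomposable.
\end{proposition}

\begin{proof}
We induct on the length of $\w$. The empty word is (N3). Write $\w=\w't$. If $t\not\le x$, the last position is not a vertex and the complex is unchanged. If $t\le x$, the deletion of the last position is $K(\w_0\w',x)$ and its link is $K(\w_0\w',tx)$. By induction these are pure and vertex-decomposable, of dimensions $\ell(x)-1$ and $\ell(x)-2$.
\end{proof}

\subsection{The Braid of a Word}

\begin{defn}
The \emph{braid} of $\w=(t_1,\dots,t_M)$ is
\[ \beta(\w)=\delta^{-1}\,\bt_M^2\cdots\bt_2^2\,\bt_1^2 . \]
We call $\w$ a \emph{$p$-word} if $\beta(\w)$ is conjugate in $B$ to $\delta^p$.
\end{defn}

Comparing exponent sums shows that a $p$-word has length $n(p+1)/2$.

Products of squares of dual atoms arise from galleries. For chambers $D=uC_0$ and $D'=u'C_0$, let $[D,D']\in B$ be the positive lift of $u^{-1}u'$. For $w\in W$ we have
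\begin{equation}\label{sym}
[wD,wD']=[D,D'],\qquad [-D,-D']=\Delta^{-1}[D,D']\Delta .
\end{equation}
Let $C$ and $C'$ be adjacent chambers, with $[C,C']=\bs$, and let $\alpha$ be the root that is positive on $C$ and negative on $C'$. One of the two chambers is a step farther from $D$ than the other, so
\begin{equation}\label{step}
\bs\,[C',D]=\begin{cases}\bs^2\,[C,D] & \text{if $\alpha$ is positive on $D$,}\\ [C,D] & \text{otherwise.}\end{cases}
\end{equation}

\begin{lemma}\label{twist}
We have $\Delta^2=\bt_N^2\cdots\bt_1^2$, where $\w_0=(t_1,\dots,t_N)$. More generally, let $J\subseteq K\subseteq S$ and let $\delta'$ be any Coxeter braid. Then $\Delta_K^2\Delta_J^{-2}$ is a product of squares of dual atoms of $\delta'$.
\end{lemma}

\begin{proof}
Working inside $W_K$, we may assume $K=S$. Apply \eqref{step} along the gallery of an adapted reduced word of the longest element. This gives
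\[ \Delta\,[-C_0,D]=\mathbf T\,[C_0,D]. \]
Here $\mathbf T$ is the product, in decreasing order, of the squared dual atoms of those positive roots that are positive on $D$. Take $D$ with $[C_0,D]=\Delta_J$. Then $[-C_0,D]=\Delta\Delta_J^{-1}$, so $\mathbf T=\Delta^2\Delta_J^{-2}$. The first assertion is the case $J=\varnothing$, $\delta'=\delta$.
\end{proof}

\begin{corollary}\label{shift}
If $\w$ is a $p$-word, then $\w_0\w$ is a $(p+h)$-word.
\end{corollary}

\begin{proof}
We have $\beta(\w_0\w)=\beta(\w)\Delta^2$, and $\Delta^2=\delta^h$ is central.
\end{proof}

\section{Counting Faces}

We now show that the face numbers of $K(\w)$ depend only on the conjugacy class of $\beta(\w)$, and we compute them for $p$-words.

Let $R=\C[[z]]$. The Hecke algebra $H$ is the quotient of $R[B]$ by the relations $\bs^2=1+z\bs$. Write $T_\gamma$ for the image in $H$ of a braid $\gamma$, and $\bar\gamma$ for its image in $W$. The elements $T_w=T_{\bw}$ form a basis of $H$. As a formal deformation of $\C[W]$, the algebra $H$ is a product of matrix algebras over $R$. Each irreducible character $\psi$ of $W$ thus deforms to a character $\psi_z$ of $H$. These characters form a basis of the dual of
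\[ \mathcal C=(H/[H,H])\otimes_R\C((z)). \]

Let $L\subset\mathcal C$ be the $R$-span of the elements $z^{d(w)}T_w$. It is a lattice, so $\dim L/zL$ is the number of conjugacy classes of $W$.

\begin{lemma}\label{leading}
For every braid $\gamma$ we have $z^{d(\bar\gamma)}T_\gamma\in L$. Let $\langle\gamma\rangle$ be its class in $L/zL$. If one braid $\gamma_{\mathcal O}$ is chosen over each conjugacy class $\mathcal O$ of $W$, then the $\langle\gamma_{\mathcal O}\rangle$ form a basis of $L/zL$.
\end{lemma}

\begin{proof}
We have $T_wT_s^{\pm1}=T_{ws}+\eta zT_w$ with $\eta\in\{0,1,-1\}$. By induction on the length of $\gamma$, it follows that $T_\gamma=\sum_w f_wT_w$, where $f_{\bar\gamma}\equiv1\pmod z$ and $f_w$ is divisible by $z^{\ell(\bar\gamma^{-1}w)}$. Since $\ell(\bar\gamma^{-1}w)\ge d(w)-d(\bar\gamma)$, the first assertion follows.

If $w\ne\bar\gamma$, then $z$ divides $f_w$. So $\langle\gamma\rangle$ equals the class of $z^{d(\bar\gamma)}T_{\bar\gamma}$ plus a combination of classes of $z^{d(w)}T_w$ with $d(w)>d(\bar\gamma)$. Now $\langle\gamma\rangle$ depends only on the conjugacy class of $\gamma$, and every element of $\mathcal O$ is the image of a conjugate of $\gamma_{\mathcal O}$. Descending induction on $d$ shows that the $\langle\gamma_{\mathcal O}\rangle$ span $L/zL$. Their number is the dimension of this space.
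\end{proof}

For $x\le c$ of type $X$, put $\omega_X=\langle\hat x^{-1}\rangle$. Every type occurs, and $\omega_X$ is well defined by Lemma \ref{conjugate}. Elements of different types are not conjugate in $W$, so the $\omega_X$ are linearly independent by Lemma \ref{leading}.

\begin{lemma}\label{expand}
Let $f_X(\w)$ be the number of faces of $K(\w)$ of type $X$. Then
\[ \langle\beta(\w)\rangle=\sum_X f_X(\w)\,\omega_X . \]
\end{lemma}

\begin{proof}
The image of $\beta(\w)$ in $W$ is $c^{-1}$, and $d(c^{-1})=0$. Each dual atom satisfies $T_\bt^2=1+zT_\bt$, so
\[ T_{\beta(\w)}=\sum_F z^{|F|}\,T_{\delta^{-1}\bt_F}. \]
Here $F$ runs over all sets of positions, and $\bt_F$ is the decreasing product of the corresponding dual atoms. We have $d(c^{-1}t_F)\le|F|$, with equality exactly when $F$ is a face. If $F$ is not a face, its term lies in $zL$ by Lemma \ref{leading}. If $F$ is a face, then $\delta^{-1}\bt_F=\hat x^{-1}$ with $x=t_F^{-1}c$, and its term contributes $\omega_X$ for the type $X$ of $F$.
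\end{proof}

The character computation in the next proof is standard; see \cite{BM,GLTW}.

\begin{lemma}\label{poly}
The coordinates of $\langle\delta^p\rangle$ are polynomials in $p$, as $p$ runs over all integers coprime to $h$, positive or negative.
\end{lemma}

\begin{proof}
The central element $T_\delta^h$ acts in the representation with character $\psi_z$ by a scalar $\lambda_\psi\in1+zR$. The operator $\lambda_\psi^{-1/h}T_\delta$ has finite order, so the traces of its powers do not depend on $z$. Hence
\[ \psi_z(T_\delta^p)=\psi(c^p)\,\lambda_\psi^{p/h}=\psi(c)\,\lambda_\psi^{p/h}. \]
The second equality holds because the characters of a Weyl group are rational and $p$ is coprime to $h$. The coefficient of each power of $z$ in $\lambda_\psi^{p/h}$ is a polynomial in $p$.

Fix an $R$-basis of $L$. Each coordinate of $T_\delta^p$ is a $\C((z))$-linear combination of the values $\psi_z(T_\delta^p)$, with coefficients independent of $p$. Its constant term is therefore a polynomial in $p$. Since $d(c^p)=0$, these constant terms are the coordinates of $\langle\delta^p\rangle$.
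\end{proof}

\begin{theorem}\label{count}
Let $p$ be coprime to $h$ and let $\w$ be a $p$-word. Then
\[ f_X(\w)=(-1)^{\dim X}\,\Krew_X(-p). \]
\end{theorem}

\begin{proof}
Extend the $\omega_X$ to a basis of $L/zL$, and let $P_X(p)$ be the coefficient of $\omega_X$ in $\langle\delta^p\rangle$. It is a polynomial by Lemma \ref{poly}, and $f_X(\w)=P_X(p)$ by Lemma \ref{expand}.

We evaluate $P_X$ at $-mh-1$ for $m\ge1$. By Lemma \ref{twist},
\[ \delta^{-mh-1}=\delta^{-1}\bigl(\bt_1^{-2}\cdots\bt_N^{-2}\bigr)^m, \]
and $T_\bt^{-2}=1+z^2-zT_\bt$. Expand as in Lemma \ref{expand}. The terms that survive modulo $zL$ are indexed by $m$-tuples of increasing subwords of $\w_0$ whose total product is reduced and lies below $c$. Such a term has sign $(-1)^k$, where $k$ is the number of letters. By (N1), these tuples correspond to the reduced factorizations $c=x_1\cdots x_mx$. By (N2),
\[ P_X(-mh-1)=(-1)^{\dim X}\Krew_X(mh+1). \]
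This holds for infinitely many $m$, so $P_X(t)=(-1)^{\dim X}\Krew_X(-t)$.
\end{proof}

\section{Words from a Second Coxeter Plane}

It remains to find $p$-words. For this section, fix positive integers $r$ and $g$ such that
\[ g \text{ is odd}\qquad\text{and}\qquad rg\equiv2\pmod h . \]
Then $g$ is coprime to $h$. Choose $q$ with $qg\equiv1\pmod h$.

The eigenvalue $e^{2\pi i/h}$ of $c$ is simple, and no root vanishes on its eigenvector \cite{Ste}. Since $c$ preserves the root lattice, the same is true of the Galois conjugate eigenvalue $e^{2\pi iq/h}$. So there is an oriented plane $Y\subseteq V$, contained in no reflecting hyperplane, on which $c$ acts as rotation by $2\pi q/h$.

The involution $c_+$ conjugates $c$ to $c^{-1}$, so it acts on $Y$ as a reflection. Measure angles in $Y$ from a ray of its axis. Then $c^jc_+$ acts on $Y$ as the reflection in the line at angle $\pi qj/h$. It negates every root of $\Lambda_j$, so these roots vanish on that line. In particular, the roots vanishing on the line at angle $\pi k/h$ are exactly those of $\pm\Lambda_{kg}$.

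Let $E_k$ be the chamber containing the open sector of $Y$ between the angles $\pi(k-1)/h$ and $\pi k/h$. Then
\begin{equation}\label{E}
cE_k=E_{k+2q},\qquad -E_k=E_{k+h},\qquad E_{k+1}=c^{kg}c_+E_k .
\end{equation}

\begin{lemma}\label{alternate}
The hyperplanes of $\Lambda_{kg}$ are walls of $E_k$. The braids $\mathbf e_k=[E_k,E_{k+1}]$ are alternately $\bc_+$ and $\bc_-$, in some order.
\end{lemma}

\begin{proof}
The ray at angle $\pi k/h$ lies in the closure of $E_k$. Its stabilizer is generated by the reflections in the walls of $E_k$ that contain it. The reflections in this stabilizer are the commuting reflections of $\Lambda_{kg}$, so all of their hyperplanes are walls. Thus $\mathbf e_k$ is the product of a set $I_k\subseteq S$ of commuting generators, with $|I_k|=|\Lambda_{kg}|$.

Since $c^gE_k=E_{k+2}$, we have $I_{k+2}=I_k$. The gallery $E_0,\dots,E_h$ joins opposite chambers, so $I_0\cup I_1=S$. Since $g$ is odd, $|I_0|+|I_1|=|\Lambda_0|+|\Lambda_g|=n$. So $I_0$ and $I_1$ form a two-coloring of the connected Coxeter graph, and they are $S_+$ and $S_-$.
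\end{proof}

\begin{defn}
Let $\eps=\pm1$. The word $\w^\eps(r,g)$ is obtained by reading the layers $\Lambda_0,\Lambda_1,\dots,\Lambda_{rg-1}$ in order and recording reflections as follows.
\begin{enumerate}
\item If $g\nmid j$, record the reflections of those roots of $\Lambda_j$ that are positive on $E_{\lceil j/g\rceil}$.
\item If $g\mid j$, record all the reflections of $\Lambda_j$ when $\eps=+1$, and none of them when $\eps=-1$.
\end{enumerate}
\end{defn}

For instance, the word in Example \ref{ex} is $\w^-(4,3)$, for one of the two choices of initial ray. It omits the layers $0,3,6,9$ and takes one reflection from each of the other eight.

\begin{theorem}\label{word}
The word $\w^\eps(r,g)$ is a $p$-word for
\[ p=\frac{r(g+\eps)}{2}-1 , \]
and $pg\equiv\eps\pmod h$.
\end{theorem}

\begin{proof}
We follow the two chambers $C_j$ and $D_j=E_{\lceil j/g\rceil}$ for $0\le j\le rg$. The second chamber moves only when the first is about to cross the same hyperplanes. Put
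\[ \mathbf a_j=[C_j,D_j],\qquad \mathbf b_j=[C_j,C_{j+1}],\qquad \bu_j=\mathbf b_0\cdots\mathbf b_{j-1}. \]
The braids $\mathbf b_j$ are alternately $\bc_+$ and $\bc_-$. The roots of $\Lambda_j$ correspond to the generators $\bs$ in $\mathbf b_j$, and their dual atoms are the elements $\bu_j\bs\bu_j^{-1}$. Let $\mathbf m_j$ be the product of the $\bs^2$ over the roots recorded from $\Lambda_j$.

\textbf{Case 1:} $g\nmid j$. Here $D_{j+1}=D_j$. Applying \eqref{step} to each root of the layer gives
\[ \mathbf b_j\mathbf a_{j+1}=\mathbf m_j\mathbf a_j . \]

\textbf{Case 2:} $j=kg$. Here $D_j=E_k$ and $D_{j+1}=E_{k+1}$. The element $c^jc_+$ carries $(C_j,D_j)$ to $(C_{j+1},D_{j+1})$, so $\mathbf a_{j+1}=\mathbf a_j$. Each hyperplane of $\Lambda_j$ is a wall of both $C_j$ and $D_j$. So the image of $\mathbf a_j$ in $W$ conjugates the simple reflections in $\mathbf b_j$ to those in $\mathbf e_k$. By \eqref{lift},
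\[ \mathbf b_j\mathbf a_j=\mathbf a_j\mathbf e_k,\qquad\text{and hence also}\qquad \mathbf b_j\mathbf a_j=\mathbf b_j^2\,\mathbf a_j\mathbf e_k^{-1}. \]
Use the first identity if $\eps=-1$ and the second if $\eps=+1$. In both cases
\[ \mathbf b_j\mathbf a_{j+1}=\mathbf m_j\mathbf a_j\,\mathbf e_k^{-\eps}. \]

Multiply these identities on the left by $\bu_j$ and induct on $j$. We obtain
\begin{equation}\label{key}
\bu_{rg}\,\mathbf a_{rg}=\mathbf T\,\mathbf a_0\,\mathbf P,\qquad \mathbf P=\mathbf e_0^{-\eps}\mathbf e_1^{-\eps}\cdots\mathbf e_{r-1}^{-\eps},
\end{equation}
where $\mathbf T$ is the decreasing product of the squared dual atoms of $\w^\eps(r,g)$. Thus $\beta(\w^\eps(r,g))=\delta^{-1}\mathbf T$.

Write $rg=2+\kappa h$ and $r=2q+\kappa'h$. Since $2qg\equiv2\pmod{2h}$ and $g$ is odd, $\kappa\equiv\kappa'\pmod2$. By \eqref{E},
\[ (C_{rg},D_{rg})=(-1)^\kappa c\,(C_0,D_0). \]
So \eqref{sym} gives $\mathbf a_{rg}=\Delta^{-\kappa}\mathbf a_0\Delta^{\kappa}$. Also $\bu_{rg}=\delta\Delta^\kappa$. Substituting in \eqref{key},
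\[ \delta^{-1}\mathbf T=\mathbf a_0\,\bigl(\Delta^\kappa\mathbf P^{-1}\bigr)\,\mathbf a_0^{-1}. \]

The braid $\Delta^\kappa$ is an alternating product of $\kappa h$ factors $\bc_\pm$, and we may choose which factor comes last. By Lemma \ref{alternate}, $\mathbf P^{-1}$ either continues this product by $r$ factors (if $\eps=+1$) or cancels $r$ of its factors (if $\eps=-1$). The result is an alternating product of
\[ \kappa h+\eps r=r(g+\eps)-2=2p \]
factors, which is conjugate to $\delta^p$. This number is nonnegative unless $g=1$ and $\eps=-1$. In that case the word is empty, $p=-1$, and the claim is trivial.

Finally, $p=\eps q+(\kappa+\eps\kappa')h/2\equiv\eps q\pmod h$.
\end{proof}

\begin{corollary}\label{bound}
Every invertible residue class modulo $h$ contains an integer $p_0<h^2/4$ for which some $\w^\eps(r,g)$ is a $p_0$-word. If $h$ is even, one can take $p_0<h^2/8$.
\end{corollary}

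\begin{proof}
Let $p$ lie in the class. Put $h'=h$ if $h$ is even and $h'=2h$ if $h$ is odd. Choose $0<r<h$ with $r\equiv2p\pmod h$, and an odd $g$ with $0<g<h'$ and $gp\equiv1\pmod h$. Theorem \ref{word} applies to $\w^+(r,g)$ and to $\w^-(h-r,h'-g)$. It gives parameters $p_1$ and $p_2$ in the class of $p$, with
\[ (p_1+1)(p_2+1)=\tfrac14\,r(h-r)\,(g+1)(h'-g-1)\le(hh'/8)^2. \]
Take the smaller of the two.
\end{proof}

\section{The Classical Types}

In the classical types, $p$-words exist for every $p>0$ coprime to $h$. We obtain them by writing a torus braid as a Coxeter word times Jucys--Murphy elements. Such presentations are familiar in type $A$; see \cite{GL}.

Call a braid \emph{tame} if it has the form $\sigma\,\mathbf L$, where
\begin{itemize}
\item $\sigma$ is a product of all the generators, each used once with exponent $\pm1$, and
\item $\mathbf L$ is a product of elements $\Delta_K^2\Delta_J^{-2}$ with $J\subseteq K\subseteq S$.
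\end{itemize}

\begin{lemma}\label{tame}
If $\delta^p$ is conjugate to a tame braid, then a $p$-word exists.
\end{lemma}

\begin{proof}
Write $\sigma=\br_n^{\eta_n}\cdots\br_1^{\eta_1}$ and put $\delta'=\br_1\cdots\br_n$. The elements $\bt_i=(\br_1\cdots\br_{i-1})\br_i(\br_1\cdots\br_{i-1})^{-1}$ are dual atoms of $\delta'$, and
\[ \sigma=\delta'^{-1}\,\bt_n^{1+\eta_n}\cdots\bt_1^{1+\eta_1}. \]
By Lemma \ref{twist}, $\sigma\mathbf L$ is therefore $\delta'^{-1}$ times a product of squares of dual atoms of $\delta'$. Now conjugate $\delta'$ and its dual atoms to $\delta$ and its dual atoms.
\end{proof}

The braid group of type $B_n$ is the fundamental group of the space of $n$-element subsets of $\C^\times$, based at $\{1,\dots,n\}$. The generator $\bs_0$ takes the point $1$ once around the origin, and for $1\le i<n$ the generator $\bs_i$ exchanges $i$ and $i+1$. The commuting braids
\[ \mathbf j_k=\bs_{k-1}\cdots\bs_1\bs_0\bs_1\cdots\bs_{k-1} \]
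take the point $k$ once around the circle of radius $k$. We have $\mathbf j_1\cdots\mathbf j_k=\Delta_k$, the lift of the longest element of the subgroup of type $B_k$. A Coxeter braid is freely homotopic to the rotation of the $n$th roots of unity through $2\pi/n$.

\begin{lemma}\label{torus}
Let $p>0$ be coprime to $n$. Choose integers $\nu_0,\dots,\nu_n$ with $|\nu_k-pk/n|<1$. In the braid group of type $B_n$, the braid $\delta^p$ is conjugate to
\[ \sigma'\prod_{k=1}^n\mathbf j_k^{\,\nu_k-\nu_{k-1}}, \]
where $\sigma'$ is a product of $\bs_1,\dots,\bs_{n-1}$, each used once with exponent $\pm1$.
\end{lemma}

\begin{proof}
Put $\theta_k=2\pi pk/n$. In the rotation representing $\delta^p$, the $k$th point moves from argument $\theta_{k-1}$ to argument $\theta_k$. The $n$ points have distinct arguments at all times, so we may change their moduli freely. Hence the loop is freely homotopic to the following motion.
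\begin{enumerate}
\item The $k$th point turns on the circle of radius $k$ from argument $\theta_{k-1}$ to argument $\theta_k$.
\item With all arguments fixed, the $k$th point moves out to radius $k+1$ for $k<n$, while the $n$th point moves inward along the positive real axis to radius $1$.
\end{enumerate}
For $0<k<n$, the number $\theta_k$ is not a multiple of $2\pi$. Slide it toward $2\pi\nu_k$, stopping just before it arrives. No collision occurs in the first stage, where the moduli are distinct. None occurs in the second, where the first $n-1$ points have distinct moduli and stay off the positive real axis.

The first stage has now become $\prod_k\mathbf j_k^{\nu_k-\nu_{k-1}}$. In the second stage, the outermost point passes each of the others once, on one side or the other. This is a braid $\sigma'$ of the stated form.
\end{proof}

\begin{proposition}\label{classical}
If $W$ has type $A$, $B$, $C$, or $D$, then a $p$-word exists for every $p>0$ coprime to $h$.
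\end{proposition}

\begin{proof}
By Lemma \ref{tame}, it suffices to conjugate $\delta^p$ to a tame braid.

\textbf{Type $A_{n-1}$.} Here $h=n$. Take $\nu_k=\lfloor pk/n\rfloor$ in Lemma \ref{torus} and apply the homomorphism $\bs_0\mapsto1$. It sends Coxeter braids to Coxeter braids. It sends $\mathbf j_k$ to the full twist on $k$ strands times the inverse of the full twist on $k-1$ strands. All the exponents $\nu_k-\nu_{k-1}$ are nonnegative, so the image is tame.

\textbf{Types $B_n$ and $C_n$.} Here $h=2n$, so $p$ is odd. For $k\ge1$, let $\nu_k$ be the odd integer nearest to $pk/n$. Then $\nu_1\ge1$ is odd, and $\nu_k-\nu_{k-1}$ is even and nonnegative for $k\ge2$. Since $\mathbf j_1=\bs_0$, the braid of Lemma \ref{torus} equals
\[ (\sigma'\bs_0^{-1})\;\mathbf j_1^{\,\nu_1+1}\prod_{k=2}^n\mathbf j_k^{\,\nu_k-\nu_{k-1}}. \]
It is tame because $\mathbf j_k^2=\Delta_k^2\Delta_{k-1}^{-2}$.

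\textbf{Type $D_{n+1}$.} Again $h=2n$. Apply to the previous braid the folding homomorphism, which sends $\bs_0$ to the product of the two commuting generators at the fork. It sends a Coxeter braid of $B_k$ to a Coxeter braid of $D_{k+1}$. Both groups have Coxeter number $2k$, so it sends $\Delta_k^2$ to the full twist of $D_{k+1}$. The image is therefore tame.
\end{proof}

\section{Rational Associahedra}

Call the pair $(W,p)$ \emph{residual} if it is one of the following thirteen:
\[ E_7:\ p\in\{23,31\},\qquad E_8:\ p\in\{37,41,43,47,49,53,67,71,79,83,97\}. \]

\begin{theorem}\label{main}
Let $W$ be an irreducible Weyl group of rank $n\ge2$. Let $p>h$ be coprime to $h$, and suppose that $(W,p)$ is not residual. Then there is a $(p-h)$-word $\w$. For any such word, the complex
\[ \Ass(W,p)=K(\w_0\w) \]
has the following properties.
\begin{enumerate}
\item It has $n(p+1)/2$ vertices. It is flag, pure of dimension $n-1$, and vertex-decomposable.
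\item It has $(-1)^{\dim X}\Krew_X(-p)$ faces of type $X$. In particular, it has $\Cat(W,p)$ facets.
\item Its $h$-vector is $(\Nar_0(p),\dots,\Nar_n(p))$.
\item It is homotopy equivalent to a wedge of $\Cat(W,p-h)$ spheres of dimension $n-1$.
\end{enumerate}
If $p\ge h+h^2/4$, or if $h$ is even and $p\ge h+h^2/8$, one can take $\w=\w_0^m\,\w^\eps(r,g)$ for suitable $m,\eps,r,g$, in every type.
\end{theorem}

\begin{proof}
By Corollary \ref{shift}, it suffices to have a $p_0$-word for some $p_0\equiv p\pmod h$ with $p_0\le p-h$. Corollary \ref{bound} therefore gives the last assertion, and Proposition \ref{classical} gives existence in the classical types.

In every type, the words $\w^\pm(2,1)$ have $p_0=\pm1$. This settles $p\equiv\pm1\pmod h$, and with it type $G_2$. Theorem \ref{word} gives the following words in the other residue classes.
\[
\begin{array}{c|c|c|c|c}
W & h & (r,g) & p_0\text{ for }\eps=-1 & p_0\text{ for }\eps=+1\\ \hline
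F_4,\ E_6 & 12 & (2,7) & 5 & 7\\ \hline
E_7 & 18 & (4,5) & 7 & 11\\
 & & (8,7) & 23 & 31\\ \hline
E_8 & 30 & (4,23) & 43 & 47\\
 & & (8,19) & 71 & 79\\
 & & (14,13) & 83 & 97
\end{array}
\]
The values of $p$ with $p\equiv p_0\pmod h$ and $h<p\le p_0$ are exactly the residual ones. This proves existence.

The word $\w_0\w$ is a $p$-word, so it has length $n(p+1)/2$. Every reflection lies below $c$, so every position is a vertex. The rest of (1) is Lemma \ref{flag} and Proposition \ref{vd}. Part (2) is Theorem \ref{count}, the facets being the faces of type $V$.

For (3), note that the average of $\det(1+yw)$ over $W_X$ is $(1+y)^{\dim X}$. By \eqref{burnside},
\[ G(t,y):=\sum_X\Krew_X(t)(1+y)^{\dim X}=\frac1{|W|}\sum_{w\in W}\det(1+yw)\,t^{d(w)}. \]
Since $(-1)^{d(w)}=(-1)^n\det w$, we get $G(-t,y)=(-y)^nG(t,1/y)$. By (2),
\[ \sum_F x^{|F|}=G(-p,-1-x)=(1+x)^n\,G\Bigl(p,\frac{-1}{1+x}\Bigr)=\sum_{k=0}^n\Nar_k(p)\,x^k(1+x)^{n-k}, \]
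which is (3).

For (4), the number of spheres is $\Nar_n(p)=\prod_i(p-e_i)/(e_i+1)$. This equals $\Cat(W,p-h)$, because $e\mapsto h-e$ permutes the exponents.
\end{proof}

These complexes contain the known ones in the Fuss cases.

\begin{corollary}
With $\w=\w_0^{m-1}\,\w^\pm(2,1)$, the complex $\Ass(W,mh+1)$ is the generalized cluster complex of Fomin and Reading, and $\Ass(W,mh-1)$ is its positive part. In general, the words can be chosen so that $\Ass(W,p)$ is an induced subcomplex of $\Ass(W,p+h)$.
\end{corollary}

\begin{proof}
The word $\w_0^m\,\w^+(2,1)$ lists the reflections of the first $mh+2$ layers. Its complex is the generalized cluster complex in the form given in \cite{Tza,STW}, with the last $n$ letters playing the role of the negative simple roots. The word $\w^-(2,1)$ is empty, which gives the positive part. For the last claim, prefix one more copy of $\w_0$.
\end{proof}

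The faces also recover the rational parking representation. For the generalized cluster complex this is due to Douvropoulos and Josuat-Verg\`es \cite{DJV}. Write $W_F$ for the pointwise stabilizer of the fixed space of $t_F^{-1}c$.

\begin{corollary}
As virtual representations of $W$,
\[ \sum_{F\in\Ass(W,p)}(-1)^{n-|F|}\,\Ind_{W_F}^W\mathbf 1=\det\otimes\,\C[Q/pQ]. \]
\end{corollary}

\begin{proof}
By Theorem \ref{main}(2) and \eqref{burnside}, the character of the left side at $w$ is $(-1)^n(-p)^{d(w)}=\det(w)\,p^{d(w)}$. The character of $\C[Q/pQ]$ is $p^{d(w)}$ \cite{Hai,Som}.
\end{proof}

\section{Future Work}

The thirteen residual pairs are the first thing to settle. For eight of them, $p$ appears in the table above, so Theorems \ref{word} and \ref{count} already give a flag complex with the right face numbers. We have not shown that it is pure or shellable. For $E_8$ with $p\in\{37,41,49,53,67\}$ we have no $p$-word at all. All thirteen cases would follow from a positive answer to one question: is $\delta^p$ conjugate to $\delta^{-1}$ times a product of squares of dual atoms, for every $p>0$ coprime to $h$?

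The range $p<h$, which is the subject of \cite{Bod} in type $A$, is in a similar position. Proposition \ref{classical} gives flag complexes with the right face numbers in the classical types, and Theorem \ref{word} does so for $F_4$ and $E_6$. The proof of Proposition \ref{vd} needs the prefix $\w_0$, although the complex of Example \ref{ex} is pure without it.

Finally, different $p$-words give complexes with the same face numbers, and we do not claim that these are isomorphic. It would be good to know whether some choice recovers the complex of \cite{ARW}, and to match the facets of $\Ass(W,p)$ bijectively with the objects of \cite{GLTW}.

\begin{thebibliography}{99}

\bibitem{AIM} American Institute of Mathematics, \emph{Rational Catalan combinatorics}, workshop summary report, 2012.

\bibitem{Arm} D. Armstrong, Generalized noncrossing partitions and combinatorics of Coxeter groups, \emph{Mem. Amer. Math. Soc.} 202 (2009).

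\bibitem{ARW} D. Armstrong, B. Rhoades, and N. Williams, Rational associahedra and noncrossing partitions, \emph{Electron. J. Combin.} 20 (2013).

\bibitem{ABW} C. A. Athanasiadis, T. Brady, and C. Watt, Shellability of noncrossing partition lattices, \emph{Proc. Amer. Math. Soc.} 135 (2007).

\bibitem{AR} C. A. Athanasiadis and V. Reiner, Noncrossing partitions for the group $D_n$, \emph{SIAM J. Discrete Math.} 18 (2004).

\bibitem{AT} C. A. Athanasiadis and E. Tzanaki, Shellability and higher Cohen--Macaulay connectivity of generalized cluster complexes, \emph{Israel J. Math.} 167 (2008).

\bibitem{Bes} D. Bessis, The dual braid monoid, \emph{Ann. Sci. \'Ecole Norm. Sup.} 36 (2003).

\bibitem{Bod} M. Bodnar, Rational noncrossing partitions for all coprime pairs, arXiv:1701.07198.

\bibitem{BR} M. Bodnar and B. Rhoades, Cyclic sieving and rational Catalan theory, \emph{Electron. J. Combin.} 23 (2016).

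\bibitem{BW} T. Brady and C. Watt, Non-crossing partition lattices in finite real reflection groups, \emph{Trans. Amer. Math. Soc.} 360 (2008).

\bibitem{BM} M. Brou\'e and J. Michel, Sur certains \'el\'ements r\'eguliers des groupes de Weyl et les vari\'et\'es de Deligne--Lusztig associ\'ees, in \emph{Finite Reductive Groups}, Birkh\"auser, 1997.

\bibitem{CLS} C. Ceballos, J.-P. Labb\'e, and C. Stump, Subword complexes, cluster complexes, and generalized multi-associahedra, \emph{J. Algebraic Combin.} 39 (2014).

\bibitem{DW} C. Defant and N. Williams, Noncrossing combinatorics, the full twist, and decategorification of knot invariants, arXiv:2608.06225.

\bibitem{DJV} T. Douvropoulos and M. Josuat-Verg\`es, The generalized cluster complex: refined enumeration of faces and related parking spaces, \emph{SIGMA} 19 (2023).

\bibitem{FR} S. Fomin and N. Reading, Generalized cluster complexes and Coxeter combinatorics, \emph{Int. Math. Res. Not.} (2005).

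\bibitem{GL} P. Galashin and T. Lam, Monotone links in DAHA and EHA, preprint, 2023.

\bibitem{GLTW} P. Galashin, T. Lam, M.-T. Trinh, and N. Williams, Rational noncrossing Coxeter--Catalan combinatorics, arXiv:2208.00121.

\bibitem{Hai} M. Haiman, Conjectures on the quotient ring by diagonal invariants, \emph{J. Algebraic Combin.} 3 (1994).

\bibitem{KM} A. Knutson and E. Miller, Subword complexes in Coxeter groups, \emph{Adv. Math.} 184 (2004).

\bibitem{KrM} C. Krattenthaler and T. W. M\"uller, Decomposition numbers for finite Coxeter groups and generalised non-crossing partitions, \emph{Trans. Amer. Math. Soc.} 362 (2010).

\bibitem{Som} E. Sommers, A family of affine Weyl group representations, \emph{Transform. Groups} 2 (1997).

\bibitem{Spe} D. Speyer, Powers of Coxeter elements in infinite groups are reduced, \emph{Proc. Amer. Math. Soc.} 137 (2009).

\bibitem{Ste} R. Steinberg, Finite reflection groups, \emph{Trans. Amer. Math. Soc.} 91 (1959).

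\bibitem{STW} C. Stump, H. Thomas, and N. Williams, Cataland: why the Fuss?, arXiv:1503.00710.

\bibitem{TW} M.-T. Trinh and N. Williams, Partial resolutions and noncrossing combinatorics, arXiv:2601.17293.

\bibitem{Tza} E. Tzanaki, Faces of generalized cluster complexes and noncrossing partitions, \emph{SIAM J. Discrete Math.} 22 (2008).

\end{thebibliography}

\end{document}
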